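\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BigO}{\mathcal{O}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\rem}{\mathfrak{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ran}{\operatorname{Ran}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Non-Elliptic Double Characteristics and Semiclassical
Resolvent Estimates without Exponential Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Viola's resolvent estimate for semiclassical
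operators with a doubly characteristic point and trivial singular space.
The deformation of phase space in the original argument is replaced by an
integration of the Husimi density along short Hamilton trajectories. The
estimate is obtained on a larger set of spectral parameters.
\end{abstract}

\section{Introduction and Statement of Results}

\subsection{Quadratic forms and singular spaces}

Near a point where its symbol vanishes to second order, a
pseudodifferential operator is modeled by the Weyl quantization of a
quadratic form $q(X)$, $X=(x,\xi)\in\R^{2d}$. For elliptic $q$ this
principle goes back to Sj\"ostrand \cite{Sj74}. Operators of
Kramers-Fokker-Planck type, studied in \cite{HSS,HHS}, lead to forms which
satisfy $\re q\geq0$ but vanish on a nontrivial subspace. What takes the
place of ellipticity is that the Hamilton flow of $\im q$ moves each
nonzero point into the set where $\re q>0$.

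Hitrik and Pravda-Starov \cite{HP09} expressed this property algebraically.
Write $H_g=\partial_\xi g\cdot\partial_x-\partial_xg\cdot\partial_\xi$ for
the Hamilton vector field of $g$. Since $H_q$ has linear coefficients, we
have $H_q(X)=2FX$ for a complex matrix $F$, the Hamilton map of $q$. The
singular space of $q$ is
\[
S=\R^{2d}\cap\bigcap_{j=0}^{2d-1}\ker\left[(\re F)(\im F)^j\right].
\]
Including the powers $j\geq2d$ would not change $S$, by the Cayley-Hamilton
theorem.

When $S=\{0\}$, resolvent estimates for the full operator were proved in
\cite{HP10} for spectral parameters $z=\BigO(h)$. Viola \cite{Vi} extended
them to a region where $|z|/h$ is unbounded, and where the resolvent of the
model may already grow exponentially in $|z|/h$. Our purpose is to prove his
theorem by a more direct route.

\subsection{Statement of main result}

For a positive function $m$, let $S(m)$ be the space of
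$c\in C^\infty(\R^{2d},\C)$ with $|\partial^\alpha c|\leq C_\alpha m$ for
every $\alpha$. We fix $p\in S(1)$ such that
\begin{equation}\label{eHypPos}
\re p(X)>0\ \text{ for }X\neq0,\qquad
\liminf_{|X|\to\infty}\re p(X)>0,
\end{equation}
and
\begin{equation}\label{eHypDouble}
p(0)=0,\qquad \nabla p(0)=0.
\end{equation}
Thus $p(X)=q(X)+\BigO(|X|^3)$ for a quadratic form $q$ with $\re q\geq0$,
and we suppose that its singular space satisfies
\begin{equation}\label{eHypS}
S=\{0\}.
\end{equation}
Symbols are quantized by
\[
p^w(x,hD_x)u(x)=(2\pi h)^{-d}\iint e^{\frac ih(x-y)\cdot\xi}\,
p\Big(\frac{x+y}2,\xi\Big)u(y)\,dy\,d\xi,\qquad 0<h\leq1,
\]
and $q^w(x,hD_x)$ is given its maximal domain in $L^2(\R^d)$.

\begin{theorem}\label{tMain}
Let $p\in S(1)$ satisfy \eqref{eHypPos}, \eqref{eHypDouble}, and
\eqref{eHypS}. There exist $\nu>0$, depending only on $d$, and $C,h_0>0$
with the following property. If $0<h\leq h_0$,
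\begin{equation}\label{eRegion}
|z|\leq h\Big(\log\frac1h\Big)^{\nu},\quad\text{and}\quad
\dist\big(z,\Spec q^w(x,hD_x)\big)\geq h\Big(\log\frac1h\Big)^{-\nu},
\end{equation}
then $p^w(x,hD_x)-z$ is invertible on $L^2(\R^d)$ and
\begin{equation}\label{eMain}
\|(p^w(x,hD_x)-z)^{-1}\|\leq h^{-1}\exp\Big(C\sqrt{\log(1/h)}\Big).
\end{equation}
In particular, the resolvent is $\BigO(h^{-1-\rho})$ for every $\rho>0$.
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{Vi} asserts, for the same symbols, that the resolvent
exists and is $\BigO(h^{-1-\rho})$ when
\[
|z|\leq hf(h),\qquad
\dist\big(z,\Spec q^w(x,hD_x)\big)\geq he^{-f(h)/C_1},
\]
where $f(h)=C_0^{-1}(\log\log\frac1h)^{1/d}$ and $C_0,C_1$ are large. If
$C_0\geq1/\nu$, $C_1\geq1$, and $h\leq e^{-e}$, then both $f(h)$ and
$e^{f(h)/C_1}$ are at most $e^{f(h)}\leq(\log\frac1h)^\nu$. These $z$
therefore satisfy \eqref{eRegion}, and theorem \ref{tMain} contains Viola's
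theorem.
\end{remark}

\begin{remark}
The proof in \cite{Vi}, the only one known to us, follows \cite{HSS,HP10} in
constructing a weight function and moving an almost analytic extension of
$p$ to a deformed phase space, where it is elliptic. The recent work of
Malkov \cite{Ma}, which treats more general symbols for $\re z\leq\BigO(h)$,
uses the same method. From these papers we keep the idea of averaging along
$H_{\im p}$ and the division of phase space into an interior and an exterior
region. We need no weight function, almost analytic extension, or shift of
contour. We also need neither the formula for the eigenvalues of $q^w$ nor
the count of lattice points in \cite{Vi}. The results quoted without proof
are the standard ones listed in sections \ref{ssWeyl} and \ref{ssBargmann},
none of which involves the singular space.
\end{remark}

\begin{remark}
Our exterior estimate is closest to the subelliptic estimates of
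Pravda-Starov \cite{PS} for quadratic operators, and of Hitrik and
Pravda-Starov \cite{HP13} for symbols satisfying an additional sector
condition on $p-q$. Those papers construct a bounded multiplier and apply
Lerner's composition formula for the Wick quantization \cite{Le}, together
with the inequality $|\nabla\re p|^2\leq C\re p$. Lemma \ref{lTransport}
below is a dual form of their computation. The simplification is to state it
as an $L^1$ bound for a derivative of the Husimi density. That bound can be
integrated along trajectories, so no multiplier has to be constructed.
\end{remark}

Section \ref{sFlow} gives a lower bound for integrals of $\re p$ over short
trajectories. In section \ref{sFBI} we rescale the operator and describe its
action on the FBI transform side. The exterior estimate, which is the main
step, is proved in section \ref{sExterior}. It is then used twice: in section
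\ref{sQuad} to bound the resolvent of the quadratic model, and in section
\ref{sProof} to pass from the model to the full operator.

Throughout, $C$ denotes a positive constant which may change from line to
line. It depends only on $d$, on $p$, and on cutoff functions which have
been fixed.

\subsection{Example}

Consider the Kramers-Fokker-Planck form
\[
q(x,y,\xi,\eta)=\tfrac12(y^2+\eta^2)+i(y\xi-\beta x\eta),
\qquad\beta\in\R\setminus\{0\}.
\]
If $\chi\in C_0^\infty(\R^4,[0,1])$ equals $1$ near the origin, the theorem
applies to $p=(q+|X|^4)\chi+1-\chi$. The real part of $q$ vanishes at
$X=(x,0,\xi,0)$, but
\[
\re q(e^{tH_{\im q}}X)=\tfrac12t^2(\beta^2x^2+\xi^2)+\BigO(t^3|X|^2).
\]
For large $|X|$, the integral of $\re q$ along the trajectory therefore
reaches $1$ in a time of order $|X|^{-2/3}$. The shortness of this time is
the source of the gain in section \ref{sExterior}.

\section{Averages along the Hamilton flow}\label{sFlow}

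From now on we write
\[
k=4d-2,\qquad\theta=\frac1{k+1}.
\]

\subsection{The quadratic case}

The hypothesis \eqref{eHypS} is used only through the following observation
from \cite{HP09}; see also remark 2.2 of \cite{Vi}.

\begin{lemma}\label{lFiniteType}
We have $\sum_{j=0}^k|H_{\im q}^j\re q(X)|\geq|X|^2/C$ on $\R^{2d}$.
\end{lemma}

\begin{proof}
The null space of the semidefinite form $\re q$ is $\R^{2d}\cap\ker\re F$.
Given $X\neq0$, there is thus a least $\ell\leq2d-1$ for which
$(\im F)^\ell X$ is outside this null space. The terms of degree less than
$\ell$ in the series for $e^{2t\im F}X$ do not affect the value of $\re q$,
so
\[
\re q(e^{tH_{\im q}}X)=\frac{(2t)^{2\ell}}{(\ell!)^2}
\re q\big((\im F)^\ell X\big)+\BigO(t^{2\ell+1}).
\]
Hence $H_{\im q}^{2\ell}\re q(X)\neq0$, with $2\ell\leq k$. We conclude by
homogeneity and compactness of the unit sphere.
\end{proof}

\subsection{The general case}

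\begin{proposition}\label{pFlow}
For $X\in\R^{2d}$ and $0<\tau\leq1$,
\[
\int_0^\tau\re p(e^{tH_{\im p}}X)\,dt\geq\frac1C\,\tau^{k+1}\min(|X|^2,1).
\]
\end{proposition}

\begin{proof}
Put $m(X)=\min(|X|^2,1)$ and $g_j=H_{\im p}^j\re p\in S(1)$. The
coefficients of $H_{\im p}-H_{\im q}$ are $\BigO(|X|^2)$, so by induction
$g_j=H_{\im q}^j\re q+\BigO(|X|^3)$ near the origin. Using lemma
\ref{lFiniteType} for small $X$, and \eqref{eHypPos} for $g_0$ elsewhere, we
get
\[
\sum_{j=0}^k|g_j|\geq m/C,\qquad|g_{k+1}|\leq Cm\qquad\text{on }\R^{2d}.
\]
Since $|H_{\im p}(X)|\leq C|X|$, we also have $m(e^{tH_{\im p}}X)\leq Cm(X)$
for $0\leq t\leq1$. By Taylor's formula,
\[
\re p(e^{s\tau H_{\im p}}X)=\sum_{j=0}^k\frac{\tau^jg_j(X)}{j!}s^j
+\BigO\big(\tau^{k+1}m(X)\big),\qquad0\leq s\leq1.
\]
The left side is nonnegative, so its integral in $s$ equals its norm in
$L^1(0,1)$. On polynomials of degree at most $k$, this norm is equivalent to
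the sum of the moduli of the coefficients. Therefore
\[
\frac1\tau\int_0^\tau\re p(e^{tH_{\im p}}X)\,dt
\geq\big(C^{-1}\tau^k-C\tau^{k+1}\big)m(X).
\]
This proves the claim for $\tau$ up to some fixed $\tau_0>0$. For
$\tau_0\leq\tau\leq1$ it follows because the integral increases with $\tau$.
\end{proof}

\section{Weyl calculus and FBI transform tools}\label{sFBI}

\subsection{Rescaling and Weyl calculus}\label{ssWeyl}

We abbreviate $c^w=c^w(x,D_x)$ and set
\[
p_h(X)=h^{-1}p(h^{1/2}X),\qquad P_h=p_h^w,\qquad Q=q^w.
\]
The unitary dilation $u(x)\mapsto h^{d/4}u(h^{1/2}x)$ conjugates
$p^w(x,hD_x)$ to $hP_h$ and $q^w(x,hD_x)$ to $hQ$. For each $h$ we have
$p_h\in S(1)$. The identity
$\partial^\alpha p_h=h^{|\alpha|/2-1}(\partial^\alpha p)(h^{1/2}\,\cdot)$ and
Taylor's formula give, uniformly for $0<h\leq1$,
\begin{align}
|\partial^\alpha p_h|&\leq C_\alpha,&&|\alpha|\geq2,\label{eSecond}\\
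|\partial^\alpha(p_h-q)|&\leq C_\alpha h^{1/2}\langle X\rangle^3,
&&|\alpha|\geq0,\label{eCubic}
\end{align}
where $\langle X\rangle=(1+|X|^2)^{1/2}$.

We use the following standard facts, in which $\Sch=\Sch(\R^d)$ is the
Schwartz space. For (i)--(iii) see \cite[chapter 4]{Zw} and
\cite[chapter 2]{Fo}, and for (iv) see \cite[section 4]{Ho}.
\begin{itemize}
\item[(i)] There is $n_0=n_0(d)$ such that
$\|c^w\|\leq C\max_{|\alpha|\leq n_0}\|\partial^\alpha c\|_{L^\infty}$. The
Hilbert-Schmidt norm of $c^w$ is $(2\pi)^{-d/2}\|c\|_{L^2}$.
\item[(ii)] Let $c_1$ and $c_2$ vary in bounded subsets of
$S(\langle X\rangle^{-3})$ and $S(\langle X\rangle^3)$. Then $c_1^wc_2^w$ is
uniformly bounded on $L^2$, and $c_2^wu$ stays bounded in $\Sch$ for each
$u\in\Sch$.
\item[(iii)] Because $q$ is quadratic, $[Q,c^w]=-i(H_qc)^w$ on $\Sch$ for
$c\in S(1)$.
\item[(iv)] Because $\re q\geq0$, the operator $Q$ is maximal accretive, so
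that $\|(Q+1)^{-1}\|\leq1$. The space $\Sch$ is a core for $Q$.
\end{itemize}

\subsection{The FBI-Bargmann transform}\label{ssBargmann}

We identify $X=(x,\xi)\in\R^{2d}$ with $Z=(x-i\xi)/\sqrt2\in\C^d$. The
complex derivatives in $Z$ are then
\begin{equation}\label{eWirtinger}
\partial=(\partial_x+i\partial_\xi)/\sqrt2,\qquad
\bar\partial=(\partial_x-i\partial_\xi)/\sqrt2.
\end{equation}
Let $dL$ be Lebesgue measure on $\C^d$ and let $G(Z)=\pi^{-d}e^{-|Z|^2}$.
Norms and inner products of functions on $\C^d$ are those of $L^2(G\,dL)$.
The Bargmann transform
\[
Tu(Z)=\pi^{-d/4}\int_{\R^d}
e^{-(Z\cdot Z+y\cdot y)/2+\sqrt2Z\cdot y}u(y)\,dy
\]
is unitary from $L^2(\R^d)$ onto the subspace of entire functions in
$L^2(G\,dL)$, and it satisfies $Z_jT=T(y_j-\partial_{y_j})/\sqrt2$. The
orthogonal projection onto this subspace is
\[
\Pi v(Z)=\int e^{Z\cdot\overline W}v(W)G(W)\,dL(W).
\]
For $c\in S(1)$ one has $\Pi(c\,Tu)=T(c*\Gamma)^wu$, where
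$\Gamma(X)=\pi^{-d}e^{-|X|^2}$ and the convolution is taken with respect to
$dX$. Up to normalization, these facts are in
\cite[sections 1.6 and 2.7]{Fo}; see also \cite[section 2.4]{Le}.

Write $[c]=\max_{2\leq|\alpha|\leq n_0+2}\|\partial^\alpha c\|_{L^\infty}$.
As $\Gamma$ is even and has integral $1$, Taylor's formula bounds the
derivatives of $c*\Gamma-c$ of order at most $n_0$ by $C[c]$. Hence, by (i),
\begin{equation}\label{eToeplitz}
\|Tc^wu-\Pi(c\,Tu)\|\leq C[c]\,\|u\|.
\end{equation}

\subsection{Quantization-multiplication formula}

Formulas comparing $c^w$ with multiplication by $c$ go back to C\'ordoba and
Fefferman \cite{CF}, and are used in \cite{HSS,HP10,Vi} inside an inner
product. We need a pointwise version which keeps the first-order term. Let
$\D v=\partial v-\overline Zv$.

\begin{proposition}\label{pQM}
For $c\in S(1)$, $u\in\Sch$, and $v=Tu$, we have
\begin{equation}\label{eQM}
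Tc^wu=cv+\bar\partial c\cdot\D v+\rem,
\end{equation}
where $\|\rem\|\leq C[c]\,\|u\|$. Moreover $\|\D v\|\leq C\|u\|$.
\end{proposition}

\begin{proof}
By \eqref{eToeplitz} we may replace $Tc^wu$ with $\Pi(cv)$. In the integral
for $\Pi(cv)(Z)$, insert
\[
c(W)=c(Z)+\partial c(Z)\cdot(W-Z)+\bar\partial c(Z)\cdot\overline{(W-Z)}
+\BigO\big([c]\,|W-Z|^2\big).
\]
The first term gives $cv$. The second gives zero, since $\Pi$ fixes $v$ and
$Z_jv$. Differentiating the identity $v=\Pi v$ shows that
\[
\D v(Z)=\int e^{Z\cdot\overline W}\,\overline{(W-Z)}\,v(W)G(W)\,dL(W),
\]
so the third term gives $\bar\partial c\cdot\D v$. Finally,
\[
G(Z)^{1/2}\,|e^{Z\cdot\overline W}|\,G(W)^{1/2}=\pi^{-d}e^{-|Z-W|^2/2}.
\]
Young's inequality for convolution with $|Z|^je^{-|Z|^2/2}$ therefore bounds
$\D v$, with $j=1$, and the contribution of the last term, with $j=2$.
\end{proof}

\section{Estimates for exterior region}\label{sExterior}

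In this section $0<h\leq1$ and $u\in\Sch$. We write $p_h=a+ib$ with $a,b$
real, and
\[
v=Tu,\qquad\mu=|v|^2G,\qquad E=\|P_hu\|+\|u\|.
\]
The smooth function $\mu\geq0$ is the Husimi density of $u$. We first show
that it has little mass where $a$ is large, and that it varies little along
the flow of $H_b$.

\begin{lemma}\label{lTransport}
We have $\displaystyle\int\big(a\mu+|H_b\mu|\big)\,dL\leq CE^2$.
\end{lemma}

\begin{proof}
By \eqref{eSecond}, $[p_h]\leq C$. Thus \eqref{eToeplitz} gives
\[
\int a\mu\,dL=\re\langle\Pi(p_hv),v\rangle\leq CE^2.
\]
Since $v$ is holomorphic, $\partial\mu=(\D v)\bar vG$. Since $b$ and $\mu$
are real, \eqref{eWirtinger} gives
$\re(i\bar\partial b\cdot\partial\mu)=\frac12H_b\mu$. We multiply
\eqref{eQM}, for $c=p_h$, by $\bar vG$ and take real parts. The term $ib\mu$
drops out, leaving
\begin{equation}\label{eTransport}
\tfrac12H_b\mu=-a\mu
+\re\big[(TP_hu-\rem-\bar\partial a\cdot\D v)\,\bar v\big]G.
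\end{equation}
By \eqref{eSecond} we have
$0\leq a(X+Y)\leq a(X)+\nabla a(X)\cdot Y+C|Y|^2$, and minimizing in $Y$
shows that $|\nabla a|^2\leq Ca$. Hence
$\|v\,\bar\partial a\|^2\leq C\int a\mu\,dL\leq CE^2$. By
\eqref{eTransport}, the Cauchy-Schwarz inequality, and proposition
\ref{pQM},
\[
\tfrac12\int|H_b\mu|\,dL\leq\int a\mu\,dL
+\big(\|P_hu\|+\|\rem\|\big)\|u\|+\|v\,\bar\partial a\|\,\|\D v\|
\leq CE^2.\qedhere
\]
\end{proof}

For a symbol $c$ and $R\geq1$, we write $c_R(X)=c(X/R)$.

\begin{proposition}\label{pExterior}
Fix $c\in S(1)$ vanishing for $|X|<1$. Then
\begin{equation}\label{eExtP}
\|c_R^wu\|\leq CR^{-\theta}\big(\|P_hu\|+\|u\|\big)
\end{equation}
for $u\in\Sch$ and $1\leq R\leq h^{-1/2}$, and
\begin{equation}\label{eExtQ}
\|c_R^wu\|\leq CR^{-\theta}\big(\|Qu\|+\|u\|\big)
\end{equation}
for $u$ in the domain of $Q$ and all $R\geq1$.
\end{proposition}

\begin{proof}
Let $\tau=R^{-2\theta}$, so that $\tau^{k+1}R^2=1$. The flow of $H_b$ is
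$\phi_t(X)=h^{-1/2}e^{tH_{\im p}}(h^{1/2}X)$. For $|X|\geq R$, proposition
\ref{pFlow} gives
\[
I(X):=\int_0^\tau a(\phi_tX)\,dt
\geq\frac1C\,\tau^{k+1}\min(|X|^2,h^{-1})\geq\frac1C.
\]
For every $t\in[0,\tau]$,
\[
\mu(X)\leq\mu(\phi_tX)+\int_0^\tau|H_b\mu|(\phi_sX)\,ds.
\]
Averaging this inequality against the probability measure
$a(\phi_tX)\,dt/I(X)$ on $[0,\tau]$, we find
\[
\mu(X)\leq C\int_0^\tau\big(a\mu+|H_b\mu|\big)(\phi_tX)\,dt,
\qquad|X|\geq R.
\]
The flow $\phi_t$ preserves Lebesgue measure, so lemma \ref{lTransport}
yields
\[
\int_{|X|\geq R}\mu\,dL\leq C\tau E^2=CR^{-2\theta}E^2.
\]
Therefore $\|c_Rv\|\leq CR^{-\theta}E$. Since $[c_R]\leq CR^{-2}$,
\eqref{eToeplitz} gives $\|c_R^wu\|\leq\|c_Rv\|+CR^{-2}\|u\|$, and
\eqref{eExtP} follows.

For fixed $u\in\Sch$, we have $P_hu\to Qu$ as $h\to0$, by \eqref{eCubic} and
(ii). Letting $h\to0$ in \eqref{eExtP} with $R$ fixed proves \eqref{eExtQ}
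on $\Sch$, which is a core for $Q$.
\end{proof}

For the rest of the paper we fix $\chi\in C_0^\infty(\R^{2d})$ equal to $1$
for $|X|\leq1$. The proposition applies to $c=1-\chi$ and to $c=H_q\chi$.

\section{Resolvent estimates for quadratic operators}\label{sQuad}

The exterior estimate will gain a power of $h$, so a rough bound for the
resolvent of $Q$ is enough. We obtain one by the classical determinant
method of Carleman, which is also used in \cite{Vi12}. General estimates of
this kind for Schatten class operators are in \cite{Ba}, and much sharper
ones for quadratic operators are in \cite{HSV,Vi13}. The latter paper also
starts from a subelliptic estimate. Set $N=2+2d/\theta$.

\begin{proposition}\label{pQuad}
If $0<\delta\leq1$ and $\dist(\zeta,\Spec Q)\geq\delta$, then
\[
\|(Q-\zeta)^{-1}\|\leq\exp\big(C(2+|\zeta|)^{N+3}\delta^{-2}\big).
\]
\end{proposition}

\begin{proof}
Put $K=(Q+1)^{-1}$, $r=2+|\zeta|$, and $\eps=1/(8r)$. By \eqref{eExtQ} and
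(iv), $\|(1-\chi_R^w)K\|\leq\eps$ for $R=Cr^{1/\theta}$. By (i), the
Hilbert-Schmidt norm of $\chi_R^wK$ is at most $CR^d$, so at most
$CR^{2d}\eps^{-2}$ of its singular values exceed $\eps$. We may therefore
write
\[
K=K_0+K_1,\qquad n:=\operatorname{rank}K_0\leq Cr^N,\qquad
\|K_1\|\leq\frac1{4r},\qquad\|K_0\|\leq2.
\]
For $|\omega|<2r$ we have $\|(1-\omega K_1)^{-1}\|\leq2$ and
\begin{equation}\label{eFactor}
Q+1-\omega=(1-\omega K)(Q+1)=\big(1-A(\omega)\big)(1-\omega K_1)(Q+1),
\end{equation}
where $A(\omega)=\omega K_0(1-\omega K_1)^{-1}$ has norm at most $8r$ and
takes values in $\Ran K_0$. The function $\Delta(\omega)=\det(1-A(\omega))$
is holomorphic, $\Delta(0)=1$, and $\Delta(\omega)=0$ exactly when
$\omega-1\in\Spec Q$.

The space $V=\Ran A(\omega)+\Ran A(\omega)^*$ has dimension at most $2n$.
The operator $1-A(\omega)$ maps $V$ into itself and is the identity on
$V^\perp$. Its singular values on $V$ are at most $9r$, and their product is
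$|\Delta(\omega)|$. Consequently
\[
\psi(\omega):=2n\log(9r)-\log|\Delta(\omega)|\geq0,\qquad
\|(1-A(\omega))^{-1}\|\leq e^{\psi(\omega)},
\]
the second inequality holding wherever $\Delta(\omega)\neq0$.

The function $\psi$ is superharmonic. It is harmonic on the open disc $B$
with center $\zeta+1$ and radius $\delta$, and $B\subset\{|\omega|<r\}$.
Comparing mean values,
\[
\pi\delta^2\psi(\zeta+1)=\int_B\psi\leq\int_{|\omega|<r}\psi
\leq\pi r^2\psi(0)=2\pi r^2n\log(9r)\leq Cr^{N+3}.
\]
By \eqref{eFactor}, $\|(Q-\zeta)^{-1}\|\leq2e^{\psi(\zeta+1)}$, which proves
the proposition.
\end{proof}

\section{Proof of theorem}\label{sProof}

It remains to compare the resolvents of $P_h$ and $Q$.

\begin{proposition}\label{pCompare}
There is a constant $C_*$ with the following property. Let $0<h\leq1$,
$\zeta\notin\Spec Q$, and $M=1+\|(Q-\zeta)^{-1}\|$. If
\begin{equation}\label{eSmall}
C_*M(1+|\zeta|)h^{\theta/8}\leq1,
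\end{equation}
then $P_h-\zeta$ is invertible and $\|(P_h-\zeta)^{-1}\|\leq C_*M$.
\end{proposition}

\begin{proof}
Take $R=h^{-1/8}$ and $u\in\Sch$. As $H_q$ has linear coefficients,
$H_q(\chi_R)=(H_q\chi)_R$. Thus (iii) gives
\[
(Q-\zeta)\chi_R^wu=\chi_R^w(P_h-\zeta)u+\chi_R^w(Q-P_h)u-i(H_q\chi)_R^wu.
\]
The operators $\chi_R^w$ are uniformly bounded, by (i). The symbols
$R^{-3}\chi_R$ are bounded in $S(\langle X\rangle^{-3})$, so \eqref{eCubic}
and (ii) give $\|\chi_R^w(Q-P_h)\|\leq Ch^{1/2}R^3=Ch^{1/8}$. Applying
\eqref{eExtP} to $H_q\chi$ and to $1-\chi$, we obtain
\begin{align*}
\|u\|&\leq M\|(Q-\zeta)\chi_R^wu\|+\|(1-\chi_R^w)u\|\\
&\leq CM\Big(\|(P_h-\zeta)u\|+h^{1/8}\|u\|
+h^{\theta/8}\big(\|P_hu\|+\|u\|\big)\Big)\\
&\leq CM\Big(\|(P_h-\zeta)u\|+h^{\theta/8}(1+|\zeta|)\|u\|\Big).
\end{align*}
If $C_*\geq2C$, then \eqref{eSmall} lets us absorb the last term. Hence
$\|u\|\leq C_*M\|(P_h-\zeta)u\|$, and this extends to $L^2$ because $P_h$ is
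bounded.

The symbol $\bar p$ also satisfies \eqref{eHypPos}--\eqref{eHypS}. Its
quadratic part is $\bar q$, and $\bar q^w=Q^*$ by (iv), so replacing
$(p,\zeta)$ with $(\bar p,\bar\zeta)$ leaves $M$ unchanged. After increasing
$C_*$, the same lower bound therefore holds for $(P_h-\zeta)^*$. Thus
$P_h-\zeta$ is invertible.
\end{proof}

\begin{proof}[Proof of theorem \ref{tMain}]
Let $\nu=1/(2N+10)$, $\Lambda=\log\frac1h\geq1$, and $\zeta=z/h$. By the
rescaling in section \ref{ssWeyl}, condition \eqref{eRegion} says that
$|\zeta|\leq\Lambda^\nu$ and $\dist(\zeta,\Spec Q)\geq\Lambda^{-\nu}$.
Proposition \ref{pQuad} gives
\[
M=1+\|(Q-\zeta)^{-1}\|\leq\exp\big(C\Lambda^{(N+5)\nu}\big)
=e^{C\sqrt\Lambda}.
\]
Since $h^{\theta/8}=e^{-\theta\Lambda/8}$, condition \eqref{eSmall} holds
for all sufficiently small $h$, uniformly in $\zeta$. The operator
$p^w(x,hD_x)-z$ is unitarily equivalent to $h(P_h-\zeta)$. By proposition
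\ref{pCompare} it is invertible, and its inverse has norm at most
$C_*h^{-1}e^{C\sqrt\Lambda}$. This is \eqref{eMain}, after increasing $C$.
\end{proof}

\end{document}
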